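\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.} }

\title[The exponential mapping of the manifold of metrics]
{The exponential mapping of the manifold of Riemannian metrics
by way of the complex logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $M$ be a smooth manifold of dimension $n\ge1$, compact or not. The
Riemannian metrics on $M$ form an infinite dimensional manifold $\M$, whose
tangent vectors are the compactly supported symmetric tensor fields and
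which carries the weak Riemannian metric
\[
G_g(h,k)=\int_M\tr(g^{-1}hg^{-1}k)\vol(g).
\]
The main result of [Gil-Medrano--Michor, 1991] describes the exponential
mapping of $G$ completely. It gives the geodesics in closed form
(Theorem 3.2 there), and it shows that $(\pi_\M,\Exp)$ is a real analytic
diffeomorphism from its maximal domain onto an explicit open set
(Theorem 3.4 there). We give a short proof of both statements, which appear
below as 2.4 and 3.3.

Section 1 fixes the calculus. In section 2 we derive the geodesic equation
and observe that its quadratic term is the squaring of complex numbers. So
the equation reads $w'=-w^2$, and the geodesics are given by $\Log(1+tz)$.

In section 3 the domain, the image and the inverse of the exponential
mapping are read off from one fact: $\Log(1+\zeta)$ maps a slit plane onto
a strip, with inverse $e^\zeta-1$. The remaining difficulty is analyticity
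at the pure trace tensors, where $z$ is not a differentiable function of
the tensor. It disappears when $z$ is replaced by its $2\times2$ companion
matrix, whose entries are polynomials in the tensor.

The metric $G$ goes back to [DeWitt, 1967] and [Ebin, 1970], and its
geodesics for compact $M$ were found in [Freed--Groisser, 1989]. For that
computation Gil-Medrano and Michor refer to the last paper. A simplified
derivation is in [Gil-Medrano--Michor--Neuwirther, 1992, 2.6--2.8]. It
reduces the problem to the plane spanned by the identity and the initial
velocity, an idea which we also use. It then solves two coupled real
equations by a substitution leading to $p'''=0$ and a quadrature, and
writes down the inverse mapping by cases. See
[Bauer--Klassen--Preston--Su, 2018] for a similar solution. Another approach
views the inner products on $T_xM$ as a cone over $SL(n)/SO(n)$; see
[Cavallucci, 2022] and [Lenze, 2025, Lemma 2.1]. Our curve $1+tz$ is a
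straight line in a flat sector of this cone, so the geometry behind the
formula is known. Letting a holomorphic function act on each of a family of
complex planes with a common real axis is the basic construction of slice
function theory; see [Ghiloni--Perotti, 2011].

None of these results is used below. What is gained is that one identity
(2.2) and one lemma (3.1) yield the geodesics, the mapping, its inverse and
their analyticity. There is no coupled system to integrate, no geometry of
cones or symmetric spaces, no trigonometric inversion, and no separate
analysis at the pure trace tensors.

\section{The general setup}

\head{1.1. Spaces of sections}
The manifold $M$ is assumed second countable. For a vector bundle $E\to M$
let $\D(E)$ be the locally convex inductive limit of the Fr\'echet spaces
$C^\infty_Z(E)$ of smooth sections supported in a compact set $Z$. The space
$C^\infty(E)$ of all smooth sections is the disjoint union of the affine
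spaces $\sigma+\D(E)$, which we take as open sets and as charts.

For open $O\subset E$ the set $C^\infty(O)$ of sections with values in $O$
is open. Indeed, given $\sigma\in C^\infty(O)$, choose a fiber metric and a
continuous $\varepsilon>0$ such that the ball of radius $\varepsilon(x)$
about $\sigma(x)$ lies in $O$. The convex set
$\{u\in\D(E):|u|<\varepsilon\}$ meets each $C^\infty_Z(E)$ in an open set,
so it is a neighborhood of $0$.

Put $S=S^2T^*M$ and $\D=\D(S)$, and let $S_+\subset S$ consist of the
positive definite tensors. Then $\M=C^\infty(S_+)$, and both
$T\M=\M\times\D$ and $\M\times\M$ are open in $C^\infty(S\oplus S)$. We
regard elements of $S$ as maps $T_xM\to T_x^*M$. An endomorphism $H$ is
\emph{$g$-symmetric} if $gH$ is symmetric, and
$H_0=H-\frac1n\tr(H)\Id$ is its traceless part.

\head{1.2. Calculus}
As in [Kriegl--Michor, 1990], a mapping is \emph{smooth} if it preserves
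smooth curves, and \emph{real analytic} if it also preserves real analytic
curves. Besides the basic theory of ordinary differential equations we use
three general facts.
\begin{enumerate}
\item A curve $c$ in $\sigma+\D(E)$ is smooth if and only if $c(t)(x)$ is
smooth in $(t,x)$ and, locally in $t$, the sections $c(t)-\sigma$ are
supported in one compact set [Kriegl--Michor, 1997, section 30].
\item A smooth mapping $F$ from an open subset of $\D(E)$ to $\D(E)$ is real
analytic if $\lambda\circ F$ is real analytic along affine lines for each
continuous linear functional $\lambda$ [Kriegl--Michor, 1990, 2.7].
\item Let $f$ be holomorphic on an open set $\Omega\subset\C$. The matrix
function $f(B)=\frac1{2\pi i}\oint f(\zeta)(\zeta-B)^{-1}d\zeta$ is
holomorphic on the open set of complex matrices with spectrum in $\Omega$.
It commutes with similarities, each $f(B)$ is a polynomial in $B$, and
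$vB=wv$ implies $vf(B)=f(w)v$ for a row vector $v$ and $w\in\Omega$. Call $f$
\emph{real} if $\Omega$ is invariant under conjugation and
$f(\bar\zeta)=\overline{f(\zeta)}$. In that case $f(B)$ is real for real $B$.
See [Higham, 2008, chapter 1].
\end{enumerate}
Throughout, $\Log$ is the principal logarithm on $\C\setminus(-\infty,0]$.

\head{1.3. Lemma}
\emph{Let $O\subset E$ be open and let $F:O\to E$ respect fibers. Suppose
that $F$ extends to a smooth fiber respecting mapping
$\tilde F:\tilde O\to E_\C$, holomorphic on each fiber, where $\tilde O$ is
open in the complexified bundle $E_\C$. Then
$\sigma\mapsto F\circ\sigma$ is real analytic from $C^\infty(O)$ to
$C^\infty(E)$.}

\begin{proof}
Sections which agree outside a compact set have images which agree outside
it. So charts go into charts, and the mapping is smooth by 1.2(1).

Let $\sigma\in C^\infty(O)$, and let $u\in\D(E)$ have support $Z$. As $Z$ is
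compact, $\sigma+\tau u$ has values in $\tilde O$ for all small $\tau\in\C$.
The section $c(\tau)=\tilde F\circ(\sigma+\tau u)-F\circ\sigma$ is supported
in $Z$, smooth in $(\tau,x)$, and holomorphic in $\tau$. By Taylor's formula
its complex difference quotients converge uniformly with all
$x$-derivatives. So $c$ is a holomorphic curve in $C^\infty_Z(E_\C)$, and
$\lambda(c(\tau))$ is analytic for real $\tau$ near $0$. Now apply 1.2(2).
\end{proof}

\section{Geodesics}

\head{2.1. The geodesic equation}
Geodesics are the critical curves of the energy $\frac12\int G_g(g_t,g_t)\,dt$
under variations with fixed end points. For a variation $g(t,s)$ put
$H=g^{-1}g_t$ and $K=g^{-1}g_s$. We have $H_s=K_t+[H,K]$ and
$\tr(H[H,K])=0$, and the logarithmic derivatives of $\vol(g)$ in $t$ and $s$
are $\frac12\tr(H)$ and $\frac12\tr(K)$. Hence
\[
\partial_s\bigl(\tfrac12\tr(H^2)\vol(g)\bigr)
=\partial_t\bigl(\tr(HK)\vol(g)\bigr)-\tr\bigl((H_t+Q(H))K\bigr)\vol(g),
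\]
where
\[
Q(H):=\tfrac12\tr(H)H-\tfrac14\tr(H^2)\Id .
\]
Integrate over $M$ and $t$, which 1.2(1) permits. The first term on the
right drops out. The field $H_t+Q(H)$ is $g$-symmetric with compact support,
since $H_t=g^{-1}g_{tt}-H^2$. So we may take $K=\rho(t)(H_t+Q(H))$ at $s=0$,
for any bump function $\rho\ge0$. Thus a smooth curve in $\M$ is a geodesic
if and only if
\begin{equation}\tag{$*$}
H_t=-Q(H),\qquad H=g^{-1}g_t.
\end{equation}
At each $x\in M$ this is an ordinary differential equation of second order
for $g(t)(x)$ in the fiber of $S_+$.

\head{2.2. The quadratic term is a complex square}
Fix $x\in M$ and an inner product $g^0$ on $T_xM$. Let $J$ be a traceless
$g^0$-symmetric endomorphism with $\tr(J^2)=16/n$. Put $\e=\frac4n\Id$ and
define a real linear map on $\C$ by
\[
\iota(w)=(\Re w)\,\e+(\Im w)\,J.
\]
Its values are $g^0$-symmetric and commute with each other. Every
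$g^0$-symmetric $H$ is of the form $\iota(z)$ for some $J$, with
\[
z=\tfrac14\Bigl(\tr(H)+i\sqrt{n\tr(H_0^2)}\Bigr).
\]
Take $J=H_0/\Im z$ if $H_0\ne0$, and any $J$ otherwise. (For $n=1$ put $J=0$
and allow only real arguments of $\iota$. No others will occur.)

From the definition,
\[
\tr\iota(w)=4\Re w,\qquad \tr(\iota(w)^2)=\tfrac{16}n|w|^2.
\]
Since $w^2=2(\Re w)w-|w|^2$, we get the identity on which the proof rests:
\[
Q(\iota(w))=2(\Re w)\,\iota(w)-|w|^2\e=\iota(w^2).
\]

\head{2.3. Lemma}
\emph{Let $(g^0)^{-1}h=\iota(z)$. The maximal solution of $(*)$ at $x$ with
$g(0)=g^0$ and $g_t(0)=h$ is}
\[
g(t)=g^0\exp\iota\bigl(\Log(1+tz)\bigr),\qquad
\text{\emph{on the interval where }}1+tz\notin(-\infty,0].
\]

\begin{proof}
The values of $\iota$ are $g^0$-symmetric, so $g(t)$ is an inner product.
They commute, so $g^{-1}g_t=\iota(w)$ with $w=z/(1+tz)$. We have $w(0)=z$ and
$w'=-w^2$, which is $(*)$ by 2.2. The interval has a finite end point only if
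$z$ is real and nonzero. In that case $g(t)=(1+tz)^{4/n}g^0$ tends to $0$
there, so the solution cannot be continued.
\end{proof}

\head{2.4. Theorem}
\emph{Let $g^0\in\M$, $h\in\D$ and $H=(g^0)^{-1}h$, and let $z:M\to\C$ be
given by the formula in 2.2. Put $N^h=\{x:H_0(x)=0\}$ and
$t^h=\inf_{N^h}\tr(H)$, with $\inf\emptyset=\infty$. There is a unique maximal
geodesic with initial data $(g^0,h)$. For $t\ge0$ it exists exactly on
$[0,\infty)$ if $t^h\ge0$, and exactly on $[0,-4/t^h)$ if $t^h<0$. It is}
\[
g(t)=g^0\exp\bigl(a(t)\Id+b(t)H_0\bigr),
\]
\emph{where $a(t),b(t)\in C^\infty(M)$ are given by}
\begin{align*}
a(t)&=\tfrac2n\log\Bigl(\bigl(1+\tfrac t4\tr(H)\bigr)^2
      +\tfrac n{16}\tr(H_0^2)\,t^2\Bigr),\\
b(t)&=\begin{cases}
\dfrac{4}{\sqrt{n\tr(H_0^2)}}\,\arg(1+tz)&\text{\emph{off }}N^h,\\[2.5ex]
\dfrac{t}{1+\frac t4\tr(H)}&\text{\emph{on }}N^h.
\end{cases}
\end{align*}
\emph{Here $\arg(1+tz)$ is the value in $[0,\pi)$ of
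$\arctan\bigl(t\sqrt{n\tr(H_0^2)}\big/(4+t\tr(H))\bigr)$, read as $\pi/2$
where the denominator vanishes.}

\begin{proof}
A geodesic must agree at each point with the solution in 2.3. For $t\ge0$,
all these solutions exist at time $t$ if and only if $1+\frac t4\tr(H)>0$ on
$N^h$. This gives the stated interval, because a negative $t^h$ is attained
on the compact set $N^h\cap\operatorname{supp}h$. The solutions depend
smoothly on their initial data and are constant where $h=0$. So by 1.2(1)
they form a smooth curve in $\M$, which is the geodesic.

Finally $\iota(\Log(1+tz))=\frac4n\log|1+tz|\,\Id+\arg(1+tz)J$ and
$H_0=(\Im z)J$, which gives the formula. The function $|1+tz|^2$ is the
argument of the logarithm in $a(t)$, so it is smooth on $M$. Hence $a(t)$ is
smooth, and so is $b(t)$, which equals $\int_0^t|1+sz|^{-2}ds$ both on and
off $N^h$.
\end{proof}

\section{Analysis of the exponential mapping}

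Let $f$ be a real holomorphic function on $\Omega$, in the sense of 1.2(3).
We show that the rule $\iota(w)\mapsto\iota(f(w))$ is analytic, although $z$
and $J$ are singular at $H_0=0$. For any complex endomorphism $H$ of
$T_xM\otimes\C$ put
\[
C(H)=\begin{pmatrix}0&-\frac n{16}\tr(H^2)\\[.5ex]1&\frac12\tr(H)\end{pmatrix}.
\]
Whenever the spectrum of $C(H)$ lies in $\Omega$, define
\[
\hat f(H)=\alpha\,\e+\beta H,\qquad\text{where }
\binom\alpha\beta\text{ is the first column of }f(C(H)).
\]

\head{3.1. Lemma}
\emph{The mapping $\hat f$ is holomorphic on an open domain. For all $g^0$ and
$J$ as in 2.2, the endomorphism $\iota(w)$ lies in this domain if and only if
$w\in\Omega$, and then $\hat f(\iota(w))=\iota(f(w))$.}

\begin{proof}
The first claim follows from 1.2(3), since $C$ is polynomial. By 2.2,
\[
C:=C(\iota(w))=\begin{pmatrix}0&-|w|^2\\1&2\Re w\end{pmatrix}.
\]
This matrix is real, so $\alpha$ and $\beta$ are real. Its eigenvalues are
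$w$ and $\bar w$, and $(1,w)\,C=w\,(1,w)$. Hence $(1,w)f(C)=f(w)(1,w)$, whose
first entry reads $\alpha+\beta w=f(w)$. Apply $\iota$.
\end{proof}

\head{3.2. The exponential mapping on the fibers}
Consider the following subsets of $S\oplus S$, where $g^0$ runs through $S_+$:
\begin{align*}
U&=\bigl\{(g^0,h): h\notin(-\infty,-\tfrac4n]\,g^0\bigr\},\\
V&=\bigl\{(g^0,g^0\exp A): A\text{ is $g^0$-symmetric},\
     \tr(A_0^2)<(4\pi)^2/n\bigr\}.
\end{align*}
For $(g^0)^{-1}h=\iota(w)$ the condition in $U$ says $w\notin(-\infty,-1]$.
For $A=\iota(w)$ the condition in $V$ says $|\Im w|<\pi$. These are the domains
of the mutually inverse real holomorphic functions
\[
\varphi(\zeta)=\Log(1+\zeta)\ \text{ on }\C\setminus(-\infty,-1],\qquad
\psi(\zeta)=e^\zeta-1\ \text{ on }\{|\Im\zeta|<\pi\}.
\]
By 3.1, $\hat\varphi$ and $\hat\psi$ are mutually inverse bijections between
the $g^0$-symmetric parts of their domains. By the spectral theorem,
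$A\mapsto g^0\exp A$ is a bijection from the $g^0$-symmetric endomorphisms
onto the inner products, with inverse $g\mapsto\Log((g^0)^{-1}g)$. So if we put
\[
\Phi(g^0,h)=g^0\exp\hat\varphi\bigl((g^0)^{-1}h\bigr),\qquad
\Psi(g^0,g)=g^0\,\hat\psi\bigl(\Log((g^0)^{-1}g)\bigr),
\]
then $(\mathrm{pr}_1,\Phi):U\to V$ and $(\mathrm{pr}_1,\Psi):V\to U$ are
mutually inverse bijections.

Both formulas make sense on open subsets of $(S\oplus S)_\C$, defined by the
invertibility of $g^0$ and the conditions on the spectra. Their values there
are symmetric, being $g^0$ times a polynomial in $(g^0)^{-1}h$, respectively
in $(g^0)^{-1}g$. In any local frame they are holomorphic functions of the
matrix entries and do not involve $x$. The sets $U$ and $V$ consist of the
real points of these open sets at which $g^0$, respectively $g^0$ and $g$, are
positive definite. So $U$ and $V$ are open, and Lemma 1.3 applies to both
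bijections.

\head{3.3. Theorem}
\emph{The maximal domain of the exponential mapping of $(\M,G)$ is the open
neighborhood}
\[
\mathcal U=\{(g^0,h)\in\M\times\D:(g^0,h)(M)\subset U\}
\]
\emph{of the zero section, and $\Exp_{g^0}(h)=\Phi\circ(g^0,h)$. The mapping
$(\pi_\M,\Exp)$ is a real analytic diffeomorphism from $\mathcal U$ onto the
open neighborhood}
\[
\mathcal V=\{(g^0,g)\in\M\times\M:(g^0,g)(M)\subset V,\ g-g^0\in\D\}
\]
\emph{of the diagonal, with inverse $(g^0,g)\mapsto(g^0,\Psi\circ(g^0,g))$. For
each $g^0$, the mapping $\Exp_{g^0}$ is a real analytic diffeomorphism between
the open sets $\mathcal U_{g^0}=\{h:(g^0,h)\in\mathcal U\}$ and
$\mathcal V_{g^0}=\{g:(g^0,g)\in\mathcal V\}$. All these sets are the maximal
domains of the exponential mapping and of its inverse.}

\begin{proof}
By 2.3 and 2.4 the geodesic with initial data $(g^0,h)$ exists at $t=1$ exactly
when $z(x)\notin(-\infty,-1]$ for all $x$, that is, when
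$(g^0,h)\in\mathcal U$. Its value at $t=1$ is then
$g^0\exp\iota(\varphi(z))$, which is $\Phi\circ(g^0,h)$ by 3.1.

By 3.2 and 1.3, composition with $(\mathrm{pr}_1,\Phi)$ is a real analytic
diffeomorphism $C^\infty(U)\to C^\infty(V)$, whose inverse is composition with
$(\mathrm{pr}_1,\Psi)$. Since $\Phi(g^0,0)=g^0$ and $\Psi(g^0,g^0)=0$, the
tensor fields $h$ and $g-g^0$ have the same support when $(g^0,h)$
corresponds to $(g^0,g)$. So $\mathcal U$ corresponds to $\mathcal V$. Both
are open by 1.1, because each of the conditions $h\in\D$ and $g-g^0\in\D$
selects a union of charts. Fixing $g^0$ gives the statement about
$\Exp_{g^0}$. Maximality holds because $\mathcal U$ is the whole domain of
$(\pi_\M,\Exp)$ and $\mathcal V$ is its whole image.
\end{proof}

\head{3.4. Remark}
The trigonometric formula for the inverse in [Gil-Medrano--Michor, 1991, 3.3]
is $\hat\psi(\iota(w))=\iota(e^w-1)$, written out in real and imaginary parts.
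With $r=\frac14\sqrt{n\tr(A_0^2)}$ and $\frac{\sin r}r=1$ at $r=0$, it reads
\[
\hat\psi(A)=\tfrac4n\bigl(e^{\tr(A)/4}\cos r-1\bigr)\Id
+e^{\tr(A)/4}\,\frac{\sin r}{r}\,A_0 .
\]

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

M. Bauer, E. Klassen, S. C. Preston, Z. Su, \emph{A diffeomorphism-invariant
metric on the space of vector-valued one-forms}, arXiv:1812.10867 (2018).

N. Cavallucci, \emph{The $L^2$-completion of the space of Riemannian metrics
is CAT(0): a shorter proof}, arXiv:2208.05809 (2022).

B. S. DeWitt, \emph{Quantum theory of gravity. I. The canonical theory},
Phys. Rev. 160 (1967), 1113--1148.

D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure
Math. 15 (1970), 11--40.

D. S. Freed, D. Groisser, \emph{The basic geometry of the manifold of
Riemannian metrics and of its quotient by the diffeomorphism group},
Michigan Math. J. 36 (1989), 323--344.

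R. Ghiloni, A. Perotti, \emph{Slice regular functions on real alternative
algebras}, Adv. Math. 226 (2011), 1662--1691.

O. Gil-Medrano, P. W. Michor, \emph{The Riemannian manifold of all Riemannian
metrics}, Quart. J. Math. Oxford (2) 42 (1991), 183--202; arXiv:math/9201259.

O. Gil-Medrano, P. W. Michor, M. Neuwirther, \emph{Pseudoriemannian metrics on
spaces of bilinear structures}, Quart. J. Math. Oxford (2) 43 (1992), 201--221.

N. J. Higham, \emph{Functions of Matrices: Theory and Computation}, SIAM, 2008.

A. Kriegl, P. W. Michor, \emph{The convenient setting for real analytic
mappings}, Acta Math. 165 (1990), 105--159.

A. Kriegl, P. W. Michor, \emph{The Convenient Setting of Global Analysis},
Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

D. Lenze, \emph{Isometries of the Ebin metric}, arXiv:2512.06958 (2025).

\endgroup
\end{document}
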